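# Identical quantizers in decentralized detection: sharp error asymptotics and exact optimality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Each of $N$ conditionally i.i.d. sensors sends one of $D$ messages to a fusion center, which tests two hypotheses. Identical encoders are known to attain the optimal error exponent, and the optimal Bayes error up to a constant factor. We show that this factor is $1+o(1)$ whenever the support of the likelihood ratio is an interval, and we determine the constant $K$ in the optimal error $K\rho_*^N/\sqrt N$. Under a nondegeneracy condition the factor is $1+O(e^{-cN})$. Under one further determinant condition, every optimal design has exactly identical encoders once $N$ is large. Both conditions hold for one-bit sensors in Gaussian noise, for every prior and signal-to-noise ratio.

## 1. The problem and previous results

Let $P_0\ne P_1$ be mutually absolutely continuous probability measures, with priors $\pi_0,\pi_1>0$. Under hypothesis $j$, the $N$ sensors observe independent samples from $P_j$. Each applies an encoder, possibly privately randomized, with values in $\{1,\dots,D\}$, where $D\ge2$. The fusion center uses the MAP rule.

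Let $R_N^*$ be the least error probability, and $R_N^{\rm id}$ the least error probability when all encoders are identical. Common randomness only averages the errors of such designs, so it cannot lower $R_N^*$.

The following results are known.

* **Exponents.** Tsitsiklis [1] proved $\log(R_N^{\rm id}/R_N^*)=o(N)$ under a second-moment assumption. He also gave a two-sensor example in which identical encoders are suboptimal. Sanjari, Saldi, Gezici and Yüksel [2, Theorem 5 and Proposition 1] prove that an exponent-optimal identical policy exists. Guo et al. [3] give a related statement for Chernoff information.
* **Bounded ratio.** Chen and Papamarcou [4] proved $R_N^{\rm id}/R_N^*=O(1)$, assuming only mutual absolute continuity. To my knowledge, this is the strongest previous general asymptotic comparison.
* **Exact optimality.** Irving and Tsitsiklis [5] proved that identical thresholds are optimal for two Gaussian sensors.
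* **Other measures of loss.** Kazemi, Pensia and Jog [6] show that identical encoders lose at most a constant factor in sample complexity. Gül [7] studies the worst-case loss over all models.

We improve the bounded ratio to $1+o(1)$, then to $1+O(e^{-cN})$, and finally to exactly $1$.

## 2. Results

Let $L:(0,1)\to(0,\infty)$ be the quantile function of $dP_1/dP_0$ under $P_0$. Let $\xi$ be the rank of the observed likelihood ratio, with ties broken by private randomization. Then $\xi$ is uniform on $(0,1)$ under $P_0$ and has density $L$ under $P_1$. If the likelihood ratio has no atoms, no randomization is involved.

An *interval quantizer* is a point of
$$\mathcal A=\{a:0=a_0\le a_1\le\dots\le a_D=1\}\subset\mathbb R^{D-1}.$$
It sends $u$ when $a_{u-1}<\xi\le a_u$. For nonempty cells and $0<s<1$, put
$$p_u=a_u-a_{u-1},\qquad q_u=\int_{a_{u-1}}^{a_u}L,\qquad \ell_u=\log\frac{q_u}{p_u},$$
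$$m_u=p_u^{1-s}q_u^s,\qquad \rho(a,s)=\sum_u m_u,\qquad \mu_u=\frac{m_u}{\rho(a,s)}.$$
Empty cells are omitted from sums.

Let $\sigma^2(a,s)$ be the variance of $\ell_u$ under $\mu$. If the differences $\ell_u-\ell_{u'}$ generate the group $h\mathbb Z$ with $h>0$, put $h(a)=h$. Otherwise put $h(a)=0$. Define
$$\kappa(s,h)=\left(\frac{h}{(1-s)(1-e^{-sh})}\right)^{1-s}\left(\frac{h}{s(e^{(1-s)h}-1)}\right)^{s},\qquad \kappa(s,0)=\frac1{s(1-s)}.$$
Let $\rho_*=\min_{a,s}\rho(a,s)$, let $\mathcal O$ be the set of minimizing pairs, and set
$$K=\inf_{(a,s)\in\mathcal O}\frac{\pi_0^{1-s}\pi_1^s\,\kappa(s,h(a))}{\sqrt{2\pi}\,\sigma(a,s)}.$$

**Theorem 1 (sharp asymptotics).** We always have $0<K<\infty$ and $\liminf_N\sqrt N\rho_*^{-N}R_N^*\ge K$. If the support of the law of $dP_1/dP_0$ is an interval, then
$$R_N^*\sim R_N^{\rm id}\sim \frac{K\rho_*^N}{\sqrt N}.$$

No moment, smoothness or uniqueness assumption is made. The assumptions of [2] imply ours: they give mutual absolute continuity, a positive density on a Euclidean space, and a continuous likelihood ratio.

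The support hypothesis cannot simply be deleted. For binary symmetric observations and equal priors, $R_{2k}^*=R_{2k-1}^*$, so the asymptotic formula fails.

Call the model **regular** if both of the following hold.

1. Under $P_0$, the log-likelihood ratio has a density that is positive and continuous on an open interval and zero elsewhere.
2. For every $(a,s)\in\mathcal O$, the point $a$ is the only minimizer of $\rho(\cdot,s)$, and $\nabla_a^2\rho(a,s)$ is positive definite.

Under condition 1, $L$ is $C^1$ with $L'>0$. Splitting a cell then strictly decreases $\rho$, so minimizers of $\rho(\cdot,s)$ are interior points of $\mathcal A$. The functions $\ell_u$ and $\log m_u$ are $C^2$ in the interior.

Let $J(a)=(\partial\ell_u/\partial a_j)$, a $D\times(D-1)$ matrix, and regard $\ell(a)$ as a column. A *system* is a tuple $\mathbf a=(a^1,\dots,a^N)\in\mathcal A^N$. Write
$$\bar a=\frac1N\sum_i a^i,\qquad V=\sum_i|a^i-\bar a|^2.$$

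**Theorem 2 (exact optimality).** For a regular model and any priors, there are $c>0$ and $N_0$ such that the following holds for $N\ge N_0$. Every optimal design is a system of interval quantizers, up to null sets and relabeling of messages. Moreover:

**(a)** Every optimal system has $V\le e^{-cN}$, and $R_N^{\rm id}\le(1+e^{-cN})R_N^*$.

**(b)** Suppose that
$$\det[\,\ell(a)\mid J(a)\,]\ne0\quad\text{for all }(a,s)\in\mathcal O.\tag{T}$$
Then every optimal system has $a^1=\dots=a^N$, so $R_N^{\rm id}=R_N^*$. Condition (T) always holds when $D=2$.

**Theorem 3 (log-concave models).** Suppose that under $P_0$ the log-likelihood ratio has a density that is positive, $C^1$ and log-concave on an open interval, and zero elsewhere. Then the model is regular for every $D$.

Theorem 3 covers every Gaussian mean shift and every pair of exponential distributions. In these models, with one-bit messages and $N\ge N_0$, the global optimum is one common threshold followed by a $k$-out-of-$N$ vote. Section 7 gives a model in which (T) holds for every even $D$.

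## 3. Preliminaries

The letters $c,C$ denote positive constants independent of $N$.

**Reduction to systems.** We recall the standard argument; see [2, Lemma 1]. Fix the fusion rule and all encoders but one. Relative to $P_0$, the cost of each message of the remaining sensor is an affine function of its likelihood ratio. Choosing the least of these $D$ functions gives an interval quantizer, up to relabeling. Doing this for each sensor, and using compactness of $\mathcal A^N$, shows that some system attains $R_N^*$.

**Tilting.** Put
$$\lambda=\log(\pi_1/\pi_0),\qquad w_s(x)=\min(e^{-sx},e^{(1-s)x}).$$
For a system $\mathbf a$, let the $U_i$ be independent with laws $\mu(a^i,s)$. Set
$$T=\sum_i\ell_{U_i}(a^i),\qquad \Lambda(s)=\sum_i\log\rho(a^i,s).$$
The identity $\min(x,y)=x^{1-s}y^s w_s(\log(y/x))$ shows that the MAP error is
$$R(\mathbf a)=\pi_0^{1-s}\pi_1^s\,e^{\Lambda(s)}\,\mathbb E\,w_s(\lambda+T).\tag{1}$$
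The function $\Lambda$ is convex, vanishes at $0$ and $1$, and satisfies $\Lambda'(s)=\mathbb ET$. Since $w_s\le1$, we have $R_N^*\le\rho_*^N$.

**Compactness.** Jensen's inequality gives $\rho(a,s)\ge\rho_\infty(s):=\int_0^1L^s$. By dominated convergence, $\rho_\infty(s)\to1$ as $s\to0$ or $1$. Also $0<\rho_*<1$. Choose $s_0\in(0,\frac12)$ such that
$$\rho_\infty(s)^2>\rho_*\quad\text{for }s\notin(s_0,1-s_0).\tag{2}$$
It follows that $\mathcal O$ is a nonempty compact subset of $\mathcal A\times(s_0,1-s_0)$.

For $s\in[s_0,1-s_0]$ we have $m_u\le(p_u+q_u)e^{-s_0|\ell_u|}$. A shrinking cell therefore contributes nothing, in the limit, to any moment of $\ell_u$ under $\mu$. All these moments are thus continuous and bounded on $\mathcal A\times[s_0,1-s_0]$.

On $\mathcal O$, stationarity in $s$ gives $\sum_u\mu_u\ell_u=0$, and $\sigma>0$ because $\rho_*<1$. The span $h$ is locally bounded on $\mathcal O$, since it is at most any nonzero $|\ell_u-\ell_{u'}|$. Compactness now gives $0<K<\infty$.

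**The constant $\kappa$.** For $h>0$, let $F_{s,h}(x)=h\sum_{k\in\mathbb Z}w_s(x+kh)$. On $[0,h]$,
$$F_{s,h}(x)=\frac{he^{-sx}}{1-e^{-sh}}+\frac{he^{(1-s)x}}{e^{(1-s)h}-1}.$$
The weighted AM–GM inequality gives
$$\min_xF_{s,h}(x)=\kappa(s,h).\tag{3}$$
Equality holds when $e^x=\int_0^he^{(1-s)t}dt\big/\int_0^he^{-st}dt$, and this ratio lies in $(1,e^h)$.

**Moving a boundary.** If $L$ is continuous and cells $j,j+1$ are nonempty, then
$$\frac{\partial\ell_j}{\partial a_j}=\frac{L(a_j)e^{-\ell_j}-1}{p_j}\ge0,\qquad
\frac{\partial\ell_{j+1}}{\partial a_j}=\frac{1-L(a_j)e^{-\ell_{j+1}}}{p_{j+1}}\ge0.\tag{4}$$
At least one of these is positive if $\ell_j<\ell_{j+1}$. Both are positive in a regular model.

## 4. Proof of Theorem 1

For one fixed quantizer, the asymptotics of (1) are classical [8]. Here the quantizers vary with both the sensor and $N$, and need not be uniformly lattice or uniformly nonlattice. The next lemma handles this, using the classical device of band-limited test functions.

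**Lemma 4.** Consider systems with $N\to\infty$, and tilts $s_N\to s$ in $[s_0,1-s_0]$ for which $\mathbb ET=0$. Suppose that $N^{-1}\sum_i\delta_{a^i}\to\omega$ weakly, and that
$$\bar\sigma^2:=\int\sigma^2(a,s)\,\omega(da)>0.$$
Put $M_N=\bar\sigma\sqrt{2\pi N}\,\mathrm{Law}(T)$. Then $\sup_{N,x}M_N([x,x+1])<\infty$.

Let $M$ be a vague subsequential limit of $M_N$. If $a\in\operatorname{supp}\omega$ and $d=\ell_u(a)-\ell_{u'}(a)>0$, then $M$ is $d$-periodic and $M([0,d))=d$.

*Proof.* Such $a$ and $d$ exist because $\bar\sigma>0$; fix any such choice. Let $\varphi_N$ be the characteristic function of $T$. The characteristic function of one summand has modulus at most
$$\exp\{-2\mu_u\mu_{u'}\sin^2(\theta(\ell_u-\ell_{u'})/2)\}.$$
Every neighborhood of $a$ contains a positive fraction of the sensors. Hence, for each $\eta>0$ and large $N$, there is a set $I$ of at least $c_\eta N$ sensors with
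$$|\varphi_N(\theta)|^{1/2}\le\exp\Big(-c\sum_{i\in I}\sin^2\frac{\theta d_i}2\Big)\le\frac1{|I|}\sum_{i\in I}e^{-c|I|\sin^2(\theta d_i/2)},\qquad |d_i-d|\le\eta.$$
Taking $\eta=d/2$ gives, for each fixed $\Theta$,
$$\int_{-\Theta}^{\Theta}|\varphi_N|^{1/2}\,d\theta\le C_\Theta N^{-1/2}.\tag{5}$$
Taking $\eta$ small shows that $\varphi_N\to0$ uniformly on compact sets disjoint from $(2\pi/d)\mathbb Z$. Thus $|1-e^{i\theta d}|\,|\varphi_N|^{1/2}\to0$ uniformly on $[-\Theta,\Theta]$. Together with (5), this gives
$$\sqrt N\int_{-\Theta}^{\Theta}|1-e^{i\theta d}|\,|\varphi_N|\,d\theta\to0.\tag{6}$$

Let $g(x)=\int e^{i\theta x}\hat g(\theta)\,d\theta$ with $\hat g\in C_c^\infty$. Then
$$\int g\,dM_N=\bar\sigma\sqrt{2\pi N}\int\hat g\,\varphi_N\,d\theta.$$
Applying (5) to the translates of one such $g\ge\mathbf 1_{[0,1]}$ proves the uniform bound on $M_N$. That bound lets us pass to vague limits against continuous rapidly decreasing functions.

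By (6), $\int(g(x+d)-g(x))\,dM=0$. These $g$ are dense in the Schwartz space, so $M$ is $d$-periodic.

The bounded third moments give
$$|\varphi_N(\theta)|^2\le\exp(-\theta^2\operatorname{Var}T+CN|\theta|^3)\le e^{-cN\theta^2}$$
on some interval $|\theta|\le\theta_0<2\pi/d$. Lyapunov's central limit theorem gives $\varphi_N(\theta/\sqrt N)\to e^{-\bar\sigma^2\theta^2/2}$. If $\hat g$ is supported in that interval, dominated convergence yields $\int g\,dM=2\pi\hat g(0)$. Poisson summation gives $\sum_kg(x+kd)=2\pi\hat g(0)/d$. Hence $M([0,d))=d$. ∎

For such an $a$, if $h(a)>0$, then $M$ is $h(a)$-periodic with mass $h(a)$ per period. If $h(a)=0$, then $M$ is invariant under a dense group and equals Lebesgue measure. Using (3) in the first case, we get in both cases
$$\int w_s(\lambda+x)\,M(dx)\ge\kappa(s,h(a)).\tag{7}$$

### The lower bound

Take an optimal system for each $N$. The function $\log w_s$ is $1$-Lipschitz, and $\mathbb E|T-\mathbb ET|\le C\sqrt N$. So (1) and Jensen's inequality give
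$$R_N^*\ge c\,e^{\Lambda(s)-C\sqrt N}\,w_s(\Lambda'(s)),\qquad s\in[s_0,1-s_0].\tag{8}$$

Suppose $\Lambda'(s_0)\ge0$. Convexity gives $\Lambda'(s_0)\le-\Lambda(s_0)/(1-s_0)$, and hence
$$R_N^*\ge c\,e^{\Lambda(s_0)/(1-s_0)-C\sqrt N}\ge c\,\rho_\infty(s_0)^{2N}e^{-C\sqrt N}.$$
For large $N$ this contradicts (2) and $R_N^*\le\rho_*^N$. So $\Lambda'(s_0)<0$, and symmetrically $\Lambda'(1-s_0)>0$. There is therefore $s_N\in(s_0,1-s_0)$ with $\Lambda'(s_N)=0$. Put
$$G_N=\sum_i\log\frac{\rho(a^i,s_N)}{\rho_*}.$$
Every summand is nonnegative, and (8) gives $G_N=O(\sqrt N)$.

From any subsequence, extract one along which $s_N\to s$ and the empirical measures converge to some $\omega$. Since $G_N/N\to0$, we have $\operatorname{supp}\omega\times\{s\}\subset\mathcal O$. Lemma 4 applies, and we may assume $M_N\to M$.

Choose $a\in\operatorname{supp}\omega$ with $\sigma(a,s)\ge\bar\sigma$. By (1) and (7),
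$$\sqrt N\rho_*^{-N}e^{-G_N}R_N^*\longrightarrow\frac{\pi_0^{1-s}\pi_1^s}{\bar\sigma\sqrt{2\pi}}\int w_s(\lambda+x)\,M(dx)\ge K.$$
We conclude that
$$\liminf_N\sqrt N\rho_*^{-N}e^{-G_N}R_N^*\ge K.\tag{9}$$
Since $G_N\ge0$, the lower bound follows.

### The upper bound

The support hypothesis says that $L$ is continuous. Fix $(a,s)\in\mathcal O$, and write $h=h(a)$ and $\sigma=\sigma(a,s)$. It suffices to show that every subsequence has a further subsequence along which identical quantizers attain the constant associated with $(a,s)$.

Apply Lemma 4 to $(a,\dots,a)$. If $h=0$, the limit $M$ is Lebesgue measure, and (1) gives the claim.

Suppose $h>0$. The variable $T$ lives on one coset of $h\mathbb Z$. Along a further subsequence, therefore,
$$M_N\to h\sum_k\delta_{y+kh}$$
for some $y$. Choose $z$ with $F_{s,h}(\lambda+y+z)=\kappa(s,h)$.

Choose two consecutive nonempty cells with different values of $\ell$. Let a dot denote differentiation with respect to their common boundary. Optimality of $a$ and (4) give
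$$\sum_u\mu_u\frac{\dot m_u}{m_u}=0,\qquad r:=\sum_u\mu_u\dot\ell_u>0.$$
Move this boundary by $z/(rN)$ in every sensor, and call the new quantizer $a'$.

Let the $U_i$ be i.i.d. with law $\mu(a,s)$, and let $\nu$ be their empirical distribution. Then
$$R(a',\dots,a')=\pi_0^{1-s}\pi_1^s\rho_*^N\,\mathbb E[e^Aw_s(\lambda+T+Z)],$$
where, uniformly in $\nu$,
$$A=\frac zr\sum_u\nu_u\frac{\dot m_u}{m_u}+o(1),\qquad Z=\frac zr\sum_u\nu_u\dot\ell_u+o(1).$$
Both $A$ and $Z$ are bounded. On the event $|\nu-\mu|\le N^{-1/4}$, they tend uniformly to $0$ and $z$. By Hoeffding's inequality, the complementary event has probability $o(N^{-1/2})$. Hence
$$\sigma\sqrt{2\pi N}\,\mathbb E[e^Aw_s(\lambda+T+Z)]\to F_{s,h}(\lambda+y+z)=\kappa(s,h).$$
Taking the infimum over $\mathcal O$ gives $\limsup_N\sqrt N\rho_*^{-N}R_N^{\rm id}\le K$. ∎

## 5. Proof of Theorem 2

Spreading the quantizers around their mean multiplies the factor $e^{\Lambda}$ in (1) by at least $e^{cV}$. It also adds a small random shift to the log-likelihood ratio, which can be beneficial. We show that a randomly chosen *identical* system reproduces this shift, with relative error $o(V)$. The main difficulty is the corner of $w_s$ at zero, because $V$ may be arbitrarily small.

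### Step 1. Localization

Take any sequence of optimal systems with $N\to\infty$. Theorem 1 and (9) imply $G_N\to0$. Pass to a subsequence with $s_N\to s$.

Each summand of $G_N$ is at most $G_N$. By compactness and regularity,
$$\max_i|a^i-a^*|\to0,$$
where $(a^*,s)\in\mathcal O$ and $a^*$ is the unique minimizer of $\rho(\cdot,s)$.

The Hessian of $\log\rho$ in $a$ is uniformly positive definite near $(a^*,s)$. So, for $s'$ near $s$ and large $N$,
$$\sum_i\log\rho(a^i,s')-N\log\rho(\bar a,s')\ge cV.\tag{10}$$
Taking $s'=s_N$ gives $cV\le G_N$, so $V\to0$.

In Steps 2–6 we derive a contradiction from the assumption that $V>0$ along the sequence and that one of the following holds:

* **Case A:** $\log(1/V)=o(N)$.
* **Case B:** $\det[\ell(a^*)\mid J(a^*)]\ne0$.

From now on the tilt is the fixed number $s$, and $N$ is large. Write $w=w_s$, $v=\sqrt V$ and $\mu^*=\mu(a^*,s)$. Probability vectors are rows. The vector $\gamma=\mu^*J(a^*)$ is nonzero by (4).

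### Step 2. A common reference measure

Let the $U_i$ be i.i.d. with law $\mu(\bar a,s)$, and let $\nu$ be their empirical distribution. Put
$$S=\lambda+N\nu\cdot\ell(\bar a),\qquad W=\mathbb Ew(S),\qquad \varepsilon=|\nu-\mu^*|+|\bar a-a^*|+N^{-1/2}.$$
Both $S$ and the bounded variable $\varepsilon$ are functions of $\nu$.

Since $\mu^*\cdot\ell(a^*)=0$, we have $W\ge e^{-\mathbb E|S|}=e^{-o(N)}$. For fixed $\eta>0$, Hoeffding's inequality gives $\mathbb P(\varepsilon>\eta)\le e^{-c_\eta N}$. Therefore
$$\mathbb E[\sqrt\varepsilon\,w(S)]=o(W).\tag{11}$$

Define
$$\phi_u(a)=(\log m_u(a,s),\ell_u(a)),\qquad \Phi(x,y)=e^{y_1}w(x+y_2)\quad(y\in\mathbb R^2).$$
For $b\in\mathbb R^{D-1}$ with $|b|/N$ small, set
$$d_i(u)=\phi_u(a^i)-\phi_u(\bar a),\qquad Y=\sum_id_i(U_i),$$
$$Y^b=N\sum_u\nu_u\big[\phi_u(\bar a+b/N)-\phi_u(\bar a)\big].$$
By (1), the errors of our system and of the identical system $\bar a+b/N$ are the same positive multiple of $\mathbb E\Phi(S,Y)$ and $\mathbb E\Phi(S,Y^b)$. Define $\Delta\ge0$ by $R_N^*=(1-\Delta)R(\bar a,\dots,\bar a)$. Optimality gives
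$$\mathbb E\Phi(S,Y)=(1-\Delta)W\le\mathbb E\Phi(S,Y^b).\tag{12}$$

Put $\alpha=\sum_u\nu_u\nabla_a\log m_u(\bar a,s)$ and $\beta=\nu J(\bar a)$. Taylor's formula and $\nabla_a\rho(a^*,s)=0$ give
$$Y^b=(\alpha\cdot b,\beta\cdot b)+O(|b|^2/N),\qquad |\alpha|+|\beta-\gamma|\le C\varepsilon.\tag{13}$$
Since $\sum_i(a^i-\bar a)=0$, Taylor's formula also gives
$$|d_i(u)|\le C|a^i-\bar a|,\qquad \Big|\sum_id_i(u)\Big|\le CV.\tag{14}$$

We claim that, uniformly in $\nu$ and for every fixed $t$,
$$|\mathbb E[Y\mid\nu]|\le CV,\qquad \mathbb E[e^{t|Y|/v}\mid\nu]\le C_t.\tag{15}$$
The first bound follows from (14), because $\mathbb P(U_i=u\mid\nu)=\nu_u$.

For the second, note that given $\nu$, the sequence $(U_i)$ is a uniformly random arrangement. Reveal its entries in decreasing order of $|a^i-\bar a|$. The continuations corresponding to two possible values of $U_i$ can be coupled by one swap with a later position. The corresponding increment of the Doob martingale of $Y$ is therefore at most $C|a^i-\bar a|$. Azuma's inequality proves the claim.

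### Step 3. Two estimates at the corner

**Lemma 5.**

(i) For $y$ in a fixed bounded set and all $x$,
$$\Phi(x,y)+\Phi(x,-y)\le(2+C|y|^2)w(x)-c|y_2|\,\mathbf 1\{2|x|\le|y_2|\}.$$

(ii) Let $0<v\le1$. Suppose random vectors $X,\tilde X$ in $\mathbb R^2$ satisfy
$$|\mathbb E(X-\tilde X)|\le\theta v^2,\qquad \mathbb E|X-\tilde X|^2\le\theta^2v^2,\qquad \mathbb Ee^{6(|X|+|\tilde X|)/v}\le C_0.$$
Then, for all $x$, with $C$ depending only on $C_0$,
$$|\mathbb E\Phi(x,X)-\mathbb E\Phi(x,\tilde X)|\le C\theta\big(v^2w(x)+ve^{-|x|/v}\big).$$

*Proof.* Put $k=(1,-s)$ if $x\ge0$, and $k=(1,1-s)$ if $x<0$. Let $\Psi(y)=w(x)e^{k\cdot y}$. If $x+y_2$ is on the same side of zero as $x$, then $\Phi(x,y)=\Psi(y)$. Otherwise $\Phi(x,y)=\Psi(y)e^{-|x+y_2|}$.

(i) We have $\Psi(y)+\Psi(-y)\le(2+C|y|^2)w(x)$. If $2|x|\le|y_2|$, one of $x\pm y_2$ lies on the opposite side of zero, at distance at least $|y_2|/2$. In that case $x$ is bounded, so the corresponding value of $\Phi$ is below that of $\Psi$ by at least $c|y_2|$.

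(ii) On the ball $|y|\le r$, the function $\Phi(x,\cdot)-\Psi$ vanishes if $r<|x|$, and is always $Ce^{2r}$-Lipschitz. So, for $y,\tilde y$ in this ball,
$$|\Phi(x,y)-\Phi(x,\tilde y)-w(x)\,k\cdot(y-\tilde y)|\le C|y-\tilde y|\,e^{2r}\big(rw(x)+\mathbf 1\{r\ge|x|\}\big).$$
The right side is at most $C|y-\tilde y|\,e^{3r/v}(vw(x)+e^{-|x|/v})$. Take $r=|X|+|\tilde X|$, take expectations, and apply the Cauchy–Schwarz inequality. ∎

### Step 4. Optimality keeps mass away from the corner

Add the inequalities (12) for $b$ and $-b$, where $|b|\le1$. The remainder in (13) changes $\Phi$ by a factor $1+O(|b|^2/N)$. Lemma 5(i), (13) and (11) then give
$$\mathbb E\big[|\beta\cdot b|;\ 2|S|\le|\beta\cdot b|\big]\le CW\big(\Delta+(\gamma\cdot b)^2+o(1)|b|^2\big),\tag{16}$$
with $o(1)$ independent of $b$.

By (4), every row sum of $J(a^*)$ is positive. So if $b$ is a positive multiple of $(1,\dots,1)$, then $\beta\cdot b\ge c|b|$ for every $\nu$. Thus (16) yields
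$$\mathbb P(|S|\le r)\le CW(re^r+\Delta/r)\tag{17}$$
for $0<r\le r_0$, with $r_0$ a constant. For $r>r_0$, the same bound follows from $\mathbb P(|S|\le r)\le e^rW$.

Let
$$Q=\mathbb Ee^{-|S|/v}=\int_0^\infty e^{-t}\,\mathbb P(|S|\le tv)\,dt.$$
Apply Lemma 5(ii) conditionally on $\nu$ to the pair $(Y,0)$, using (15). This gives
$$\Delta W\le C(VW+vQ).$$
For fixed $k\ge1$, use (17) with $r=(t+k)v$ in the integral for $Q$. Once $v\le\frac12$ and $kv\le1$, we obtain
$$Q\le CW\Big(kv+\frac{\Delta}{kv}\Big),$$
with $C$ independent of $k$. Hence $\Delta\le C(kV+\Delta/k)$. Choosing $k$ large gives
$$\Delta\le CV,\qquad Q\le CvW.\tag{18}$$

Now (17) gives $\mathbb P(|S|\le tv)\le CvWte^{t/2}$ for $t\ge1$. Integrating against $e^{-t}$ over $t\ge k$ gives
$$\mathbb E[e^{-|S|/v};\ |S|>kv]\le CvWe^{-k/4}\qquad(k\ge1).\tag{19}$$

### Step 5. The remaining mass has typical empirical distribution

We claim that, for fixed $\eta>0$ and $k\ge1$,
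$$\mathbb P(\varepsilon>\eta,\ |S|\le kv)=o(vW).\tag{20}$$
In Case A, the left side is at most $e^{-c_\eta N}$ while $vW=e^{-o(N)}$, so (20) holds.

In Case B, fix an orthonormal basis $\mathcal Z$ of $\gamma^\perp$; it is empty if $D=2$. Suppose a probability vector $\nu^\circ$ satisfies
$$\nu^\circ\cdot\ell(a^*)=0,\qquad \nu^\circ J(a^*)\zeta=0\quad\text{for all }\zeta\in\mathcal Z.$$
Then $\nu^\circ J(a^*)=t\gamma$ for some $t$, so $(\nu^\circ-t\mu^*)[\ell(a^*)\mid J(a^*)]=0$. Therefore $\nu^\circ=t\mu^*$, and $t=1$.

By compactness, there is consequently $\eta'>0$ with the following property for large $N$. If $\varepsilon>\eta$ and $|S|\le1$, then $|\beta\cdot\zeta|\ge\eta'$ for some $\zeta\in\mathcal Z$.

Apply (16) with $b=tv\zeta$, where $t\ge2k/\eta'$ is fixed. Since $\gamma\cdot b=0$ and $\Delta\le CV$,
$$tv\eta'\,\mathbb P(|\beta\cdot\zeta|\ge\eta',\ |S|\le kv)\le CVW(1+o(1)t^2).$$
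Sum over $\zeta$ and divide by $t\eta'VW$. Letting first $N\to\infty$ and then $t\to\infty$ proves (20).

Combining (18), (19) and (20), we get
$$\mathbb E[\sqrt\varepsilon\,e^{-|S|/v}]\le CvW(\sqrt\eta+e^{-k/4})+o(vW).$$
Since $\eta$ and $k$ are arbitrary,
$$\mathbb E[\sqrt\varepsilon\,e^{-|S|/v}]=o(vW).\tag{21}$$

### Step 6. Simulation by a random identical system

Let $U'=(U_i')$ be i.i.d. with law $\mu(\bar a,s)$ and independent of $\nu$. Let $\nu'$ be its empirical distribution. Given $(\nu,U')$, choose $U$ uniformly among the sequences with empirical distribution $\nu$ that are nearest to $U'$ in Hamming distance.

Given $\nu$, the pairs $(U_i,U_i')$ are exchangeable. In particular, $U$ is a uniformly random arrangement, so it has the same law as before. Moreover,
$$\mathbb P(U_i\ne U_i'\mid\nu)=\tfrac12\mathbb E[\|\nu-\nu'\|_1\mid\nu]\le C\varepsilon.$$

Put $Y'=(A',Z')=\sum_id_i(U_i')$. It is independent of $\nu$ and has the unconditional law of $Y$, so it obeys the bounds (15).

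Fix $u$, and let $\chi_i=\mathbf 1\{U_i=u\}-\mathbf 1\{U_i'=u\}$. Conditionally on $\nu$, exchangeability gives
$$\mathbb E\Big|\sum_id_i(u)\chi_i\Big|^2=(\mathbb E\chi_1^2-\mathbb E\chi_1\chi_2)\sum_i|d_i(u)|^2+\mathbb E\chi_1\chi_2\,\Big|\sum_id_i(u)\Big|^2.$$
The conditional moments $\mathbb E\chi_1$, $\mathbb E\chi_1^2$ and $\mathbb E\chi_1\chi_2$ are all $O(\varepsilon)$. Summing over $u$ and using (14), we get
$$|\mathbb E[Y-Y'\mid\nu]|+\mathbb E[|Y-Y'|^2\mid\nu]\le C\varepsilon V.\tag{22}$$

Fix $\zeta_0$ with $\gamma\cdot\zeta_0=1$. Since $|Z'|\le C\sqrt{NV}$, the choice $b=Z'\zeta_0$ is allowed in (12). Define
$$\tilde Y=(A',0)+Y^{Z'\zeta_0}.$$
Condition on $U'$, apply (12), multiply by $e^{A'}$, and take expectations. By (10),
$$\mathbb Ee^{A'}=\prod_i\frac{\rho(a^i,s)}{\rho(\bar a,s)}\ge e^{cV}.$$
Therefore
$$\mathbb E\Phi(S,\tilde Y)\ge e^{cV}(1-\Delta)W.\tag{23}$$

On the other hand, $|\tilde Y|\le C|Y'|$, and (13) gives
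$$\tilde Y-Y'=Z'\big(\alpha\cdot\zeta_0,\ (\beta-\gamma)\cdot\zeta_0\big)+O(Z'^2/N).$$
The vector multiplying $Z'$ is a function of $\nu$ of size $O(\varepsilon)$. By (15), we have $|\mathbb EZ'|\le CV$, $\mathbb EZ'^2\le CV$ and $\mathbb EZ'^4\le CV^2$. It follows that (22) also holds with $\tilde Y$ in place of $Y'$.

Apply Lemma 5(ii) conditionally on $\nu$ to $(Y,\tilde Y)$, with $\theta=C\sqrt\varepsilon$. Using (12), (23), (11) and (21), we obtain
$$cV(1-\Delta)W\le\mathbb E\Phi(S,\tilde Y)-\mathbb E\Phi(S,Y)\le C\,\mathbb E\big[\sqrt\varepsilon\,(Vw(S)+ve^{-|S|/v})\big]=o(VW).$$
Since $V>0$ and $\Delta\to0$, this is a contradiction.

### Step 7. Conclusion

If the bound on $V$ in (a) failed for every $c$ and $N_0$, there would be a sequence as in Case A. So that bound holds.

By Step 1, for large $N$ the quantizers of all optimal systems lie in a fixed compact subset of the interior of $\mathcal A$. There the logarithms of the cell probabilities are Lipschitz. Hence
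$$R_N^{\rm id}\le R(\bar a,\dots,\bar a)\le e^{C\sqrt{NV}}R_N^*.$$
This proves (a), after decreasing $c$.

Under (T), nonidentical optimal systems for infinitely many $N$ would give a sequence as in Case B. This proves (b). If $D=2$, then $\ell_1<0<\ell_2$ and both entries of $J$ are positive, so (T) holds.

Finally, take an arbitrary optimal design with its fusion rule, and fix a sensor $i$. Replace the other encoders in turn by interval best responses, as in Section 3. The design stays optimal. So encoder $i$ almost surely selects a minimizer among $D$ affine functions of its likelihood ratio.

If two of these functions coincided, some optimal system would have an empty cell, which is impossible for large $N$. They are therefore distinct. The likelihood ratio has no atoms, so the minimizer is almost surely unique. Thus encoder $i$ is an interval quantizer, up to relabeling. ∎

## 6. Proof of Theorem 3

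We adapt the contraction argument used for Lloyd's algorithm with log-concave sources [9]. Let $f$ be the density, $I$ its interval, and $\psi=f'/f$. Fix $s\in(0,1)$. Use the thresholds $t_j=\log L(a_j)$ as coordinates, and let $t_0,t_D$ be the endpoints of $I$.

Differentiation gives
$$\frac{\partial\rho}{\partial a_j}=s(1-s)\int_{\ell_j}^{\ell_{j+1}}e^{(s-1)x}(e^{t_j}-e^x)\,dx=c_j\big(e^{t_j}-e^{\mathcal T_j(t)}\big).$$
Here $c_j>0$ and $\mathcal T_j(t)=\tau(\ell_j,\ell_{j+1})$, where
$$\tau(x,y)=\log\frac{\int_x^ye^{sz}dz}{\int_x^ye^{(s-1)z}dz}.$$
Since $x<\tau(x,y)<y$, both partial derivatives of $\tau$ are positive. They sum to $1$, because $\tau(x+r,y+r)=\tau(x,y)+r$.

Let $r_u=\sum_{j=1}^{D-1}\partial\ell_u/\partial t_j$ and $g(x)=f(x)(e^{x-\ell_u}-1)$. The integral of $g$ over cell $u$ is zero, and $g'=\psi g+fe^{x-\ell_u}$. Therefore
$$\frac{g(t_u)-g(t_{u-1})}{p_u}=1+\frac1{p_u}\int_{t_{u-1}}^{t_u}(\psi(x)-\psi(\ell_u))\,g(x)\,dx\le1.$$
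The integrand is nonpositive because $\psi$ is nonincreasing. At the endpoints of $I$, the values of $g$ are limits, which exist by monotone convergence.

By (4), the left side equals $r_u$ for an inner cell. For an end cell, it equals $r_u$ plus a nonnegative term from the endpoint of $I$. Thus $r_u\le1$ for all $u$.

Suppose every $r_u$ equaled $1$. Then $\psi$ would be constant on each cell, hence on $I$. Integrability would force $I$ to have a finite endpoint. There $f$ would have a positive limit, making the endpoint term positive. So some $r_u<1$.

It follows that $\nabla\mathcal T$ is tridiagonal with positive entries on its three diagonals. Its row sums are at most $1$, and at least one is smaller. The same holds for its average along any segment. By the Perron–Frobenius theorem, all these matrices have spectral radius less than $1$.

Two fixed points $t,t'$ of $\mathcal T$ satisfy $t-t'=\bar G(t-t')$ for such an average $\bar G$. Hence $t=t'$, and $\rho(\cdot,s)$ has a unique minimizer. At that point,
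$$\nabla_a^2\rho=\operatorname{diag}(c_je^{t_j})\,(\mathrm{Id}-\nabla\mathcal T)\,\operatorname{diag}(1/f(t_j)).$$
This matrix is nonsingular. It is positive semidefinite at a minimum, so it is positive definite. ∎

## 7. An explicit example

Let $P_0$ and $P_1$ have densities proportional to $e^{-x/2}$ and $e^{x/2}$ on $(-B,B)$. The log-likelihood ratio is $x$, and Theorem 3 applies. If cell $u$ has width $z_u$, then $\ell_u$ is its midpoint and
$$m_u=\frac{\sinh(z_u/4)}{\sinh(B/2)}\,e^{(s-1/2)\ell_u}.$$
Since $\sum_uz_u\ell_u=0$, Jensen's inequality with weights $z_u/(2B)$ gives
$$\log\big(\rho\,\sinh(B/2)\big)\ge\sum_u\frac{z_u}{2B}\log\frac{2B\sinh(z_u/4)}{z_u}.$$
The function $z\mapsto z\log(\sinh(z/4)/(z/4))$ is strictly convex. So the unique point of $\mathcal O$ has equal widths and $s=\frac12$. At that point $h=2B/D$ and $\sigma^2=h^2(D^2-1)/12$. Theorem 1 gives
$$R_N^*\sim\sqrt{\frac{6\pi_0\pi_1}{\pi(D^2-1)N}}\ \frac1{\sinh\frac{B}{2D}}\left(\frac{D\sinh\frac{B}{2D}}{\sinh\frac B2}\right)^N.$$

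The left kernel of $J$ is spanned by $((-1)^u)_u$. For even $D$, we have $\sum_u(-1)^u\ell_u=B\ne0$, so (T) holds. Identical encoders are therefore exactly optimal for large $N$, with any fixed number of bits per sensor.

The $O(1/N)$ adjustment in Section 4 is needed. Take $D=2$, equal priors and even $N$. The unadjusted exponent-optimal quantizer, which is the policy used in [2], has error asymptotically
$$\frac{F_{1/2,B}(0)}{\kappa(1/2,B)}=\cosh(B/4)$$
times the optimum. This factor can be arbitrarily large.

## 8. Limitations

The proof gives no explicit value of $N_0$. For $D\ge3$, I do not know whether (T) can be removed, and I have not verified it for Gaussian observations. For multi-bit Gaussian sensors, the results proved here are Theorem 1 and the ratio $1+O(e^{-cN})$ of Theorem 2(a).
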